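\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\langle d\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Game-Theoretic Vaccination Against SIS Epidemics on Correlated Networks and the Exact Scope of Behavioral Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the population game in which the nodes of a network decide whether to vaccinate against a Susceptible-Infected-Susceptible (SIS) epidemic, and perceive infection probabilities through a weighting function. For uncorrelated networks, Hota and Sundaram showed that the equilibrium is unique, and that behavioral biases lower vaccination when the vaccine is expensive and raise it when the vaccine is cheap. We allow arbitrary correlations and determine exactly how much of this comparison survives. We first construct a potential function for the game on every undirected network. The comparison always holds for the total vaccinated fraction at the equilibria that minimize the potential. It holds at all equilibria, for all degree distributions, if and only if the mixing matrix of the network is positive semidefinite. It holds in every population separately if and only if the mixing matrix is an inverse M-matrix. We further obtain exact asymptotics of the equilibrium thresholds for degree distributions with finite mean, characterize the social optimum, and sharpen the bound on the inefficiency of equilibrium.
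\end{abstract}

\section{Introduction}

Diseases and computer viruses travel over networks whose nodes decide for themselves whether to buy protection. The outcome depends on who interacts with whom \cite{review}. It also depends on how the decision-makers perceive risk, since humans tend to overweight small probabilities and underweight large ones \cite{KT,prelec}.

Hota and Sundaram \cite{HS} combined these two features in a vaccination game against SIS epidemics. They proved that the game has a unique pure Nash equilibrium (PNE), which is of threshold type. Their main result \cite[Proposition~4]{HS} compares true and biased perception. Let $c$ be the vaccination cost and $w$ the weighting function. Then biased players vaccinate less if $w(c)\le c$, and more if $w(c)\ge c$. For power-law degree distributions with exponent $3$, they also found the ratio of the two thresholds up to constant factors.

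These results assume that the network is \emph{uncorrelated}, so that a single scalar describes the risk posed by a random neighbor. The later study of partially effective protection in \cite{SH} has the same scalar structure. Degree correlations, communities and age groups all destroy it. With such structure, vaccination games for SIS epidemics have been analyzed in special cases: complete, complete bipartite and multi-community graphs in \cite{traj}, and two groups in \cite{GR}. In particular, Galeotti and Rogers \cite{GR} found that disassortative mixing produces highly asymmetric equilibria. La \cite{La} studied degree correlations in a different class of security games. We are not aware of an earlier comparison theorem for SIS vaccination games on general networks.

In this paper, the network is described by an arbitrary symmetric nonnegative \emph{mixing matrix} $K$, and the model of \cite{HS} is the case $K=[1]$. Our main result, Theorem~\ref{thm:main}, has three parts.
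\begin{enumerate}
\item For every $K$, the comparison of \cite{HS} holds for the total vaccinated fraction at a canonical class of equilibria, namely the minimizers of a potential that we construct. In particular, it holds whenever the equilibria are unique.
\item It holds at \emph{all} equilibria, for all degree distributions, if and only if $K$ is positive semidefinite. The same condition characterizes uniqueness of the equilibrium infection probabilities.
\item It holds in \emph{every population}, for all degree distributions, if and only if $K$ is invertible and $K^{-1}$ has nonpositive off-diagonal entries.
\end{enumerate}
Thus the unrestricted extension of the result in \cite{HS} is false. We show by example that it also fails for the most vaccinated equilibrium, for the least vaccinated equilibrium, and on directed networks. We then replace the order estimate for the threshold ratio by an asymptotic equality, and improve the inefficiency bound of \cite{HS}.

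Several ideas come from earlier work. Bramoull\'e, Kranton and D'Amours \cite{BKD} used a quadratic potential and the lowest eigenvalue of the network to analyze games with linear best replies. Parts 1 and 2 follow their program, with a different potential because here the risks solve a nonlinear system. Potentials for population games are developed in \cite{sandholm}. Our variational formula for the endemic state parallels the treatment of sublinear elliptic equations in \cite{BO}. The spectral characterization of the endemic state is due to Delmas, Dronnier and Zitt \cite{DDZ1}. Positive semidefiniteness also appears in the planner's problem, where it makes the reproduction number convex; see \cite{DDZ2} and the references there. The connection between inverse M-matrices and maximum principles is classical \cite{DMS}.

\section{Probability Weighting}

A player perceives a true probability $p$ as $w(p)$. We need only the following.

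\begin{assumption}
The function $w:[0,1]\to[0,1]$ is continuous and strictly increasing, with $w(0)=0$ and $w(1)=1$.
\end{assumption}

Players with $w(p)=p$ are called \emph{true expectation minimizers}. The standard biased example is the Prelec function $w(p)=\exp(-(-\ln p)^\alpha)$ with $\alpha\in(0,1)$ \cite{prelec}. It satisfies $w(c)<c$ for $c\in(1/e,1)$ and $w(c)>c$ for $c\in(0,1/e)$.

For a vaccination cost $c\in(0,1)$, we define the \emph{tolerance}
\[
\tau:=\frac{w^{-1}(c)}{1-w^{-1}(c)}\in(0,\infty).
\]
We will see that the equilibria depend on $(w,c)$ only through $\tau$. True expectation minimizers have tolerance $c/(1-c)$. Biased players have a larger tolerance if $w(c)<c$, and a smaller one if $w(c)>c$. It therefore suffices to compare equilibria at two tolerances $\tau<\tau'$.

\section{Vaccination Game}

\subsection{Population game on a correlated network}

The nodes belong to communities $1,\dots,L$. A \emph{mixing matrix} is a symmetric nonnegative $L\times L$ matrix $K$ with no zero row. The nodes are further divided into populations $i=1,\dots,n$. Population $i$ has a community $k(i)$, a degree $d_i>0$ and a mass $m_i>0$, with $\sum_i m_i=1$. Every community contains a population, and populations in the same community have distinct degrees. We write $i\in k$ when $k(i)=k$, and set $\md:=\sum_i d_im_i$.

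A node of population $i$ has on average $d_iK_{k(i)k(j)}d_jm_j/\md$ neighbors in population $j$. This is the degree-corrected block model \cite{KN}, in which the actual mean degree is $d_i$ times a factor that depends only on the community. It includes the following cases.
\begin{itemize}
\item For $L=1$ and $K=[1]$, it is the uncorrelated network of \cite{HS}.
\item With one community per degree and $K_{dd'}=\Pr(d'\mid d)\md/(d'm_{d'})$, it is the general degree-correlated network of \cite{BP}. This $K$ is symmetric because edges are undirected.
\item With one population per community, it gives an arbitrary symmetric contact matrix between populations.
\end{itemize}

Each node either vaccinates, which confers full immunity, or remains unprotected. A \emph{social state} is a vector $x\in X:=\prod_i[0,m_i]$ of unprotected masses. The vaccinated fraction is
\[
V(x):=\sum_i(m_i-x_i).
\]
Inequalities between vectors are entrywise, and $\circ$ denotes the entrywise product.

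\subsection{SIS epidemic and the endemic state}

Let the infection rate per contact be $1$ and the curing rate be $\delta>0$. In the mean-field approximation, the infection probability of an unprotected node of population $i$ obeys
\[
\dot p_i=\delta\Big[-p_i+(1-p_i)\sum_jB_{ij}x_jp_j\Big],\qquad B_{ij}:=\frac{d_iK_{k(i)k(j)}d_j}{\delta\md}.
\]
Let $f(h):=h/(1+h)$, applied entrywise to vectors. The steady states are $p=f(h)$, where $h\ge0$ solves
\begin{equation}\label{eq:steady}
h=B\,(x\circ f(h)).
\end{equation}
Equivalently,
\begin{equation}\label{eq:v}
h_i=\frac{d_iv_{k(i)}}{\delta},\qquad v=Kz,\qquad z_k=\frac1{\md}\sum_{i\in k}d_ix_ip_i .
\end{equation}
For $K=[1]$, $v$ is the probability that a random neighbor is infected. We write $R(x):=\rho(B\diag(x))$, where $\rho$ is the spectral radius.

The next lemma collects known facts \cite{LY,DDZ1}. A short proof is given in Appendix~\ref{app:endemic}.

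\begin{lemma}\label{lem:endemic}
For every $x\in\Rb^n_+$, equation \eqref{eq:steady} has a greatest nonnegative solution $h(x)$, which is continuous and nondecreasing in $x$. A nonnegative solution $h$ equals $h(x)$ if and only if $R(x\circ(\one-f(h)))\le1$. In particular, $h(x)=0$ if and only if $R(x)\le 1$. Every solution that is positive on the support of $x$ equals $h(x)$.
\end{lemma}

We call $p(x):=f(h(x))$ the \emph{endemic state}. As in \cite{HS}, a vaccinated node pays $c$, and an unprotected node of population $i$ pays $w(p_i(x))$. A PNE is a social state in which every action that is used has minimum cost. Since $w(p_i)\le c$ is equivalent to $h_i\le\tau$, this reads as follows.

\begin{definition}
A social state $x$ is a PNE at tolerance $\tau$ if, for every $i$,
\begin{equation}\label{eq:pne}
x_i>0\implies h_i(x)\le\tau,\qquad x_i<m_i\implies h_i(x)\ge\tau .
\end{equation}
\end{definition}

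If $R(m)\le1$, the only PNE is $x=m$. If $R(m)>1$, every PNE has $h(x)\neq0$. By \eqref{eq:v}, each community has a threshold
\[
d^*_k:=\delta\tau/v_k\in(0,\infty].
\]
Its nodes vaccinate if their degree is above $d_k^*$, and remain unprotected if it is below.

\begin{remark}\label{rem:scale}
A \emph{game with mixing matrix $K$} is any choice of populations and of $\delta$. Equations \eqref{eq:steady} and \eqref{eq:pne} are invariant under $(B,m,x)\mapsto(\lambda B,m/\lambda,x/\lambda)$ for $\lambda>0$. Since $\delta$ is free, in examples we may take $B_{ij}=d_iK_{k(i)k(j)}d_j$ and leave the masses unnormalized.
\end{remark}

\section{Potential and Properties of Pure Nash Equilibria}

We first show that the endemic state solves a maximization problem. Define
\[
\Phi(h):=h-\ln(1+h),\qquad \Lambda(q):=-q-\ln(1-q).
\]
Then $\Phi$ is strictly increasing on $[0,\infty)$, $\Lambda'(q)=q/(1-q)$, and
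\begin{equation}\label{eq:dual}
hf(h)-\Lambda(f(h))=\Phi(h).
\end{equation}
For $x\in\Rb^n_+$ and $q\in[0,1)^n$, let
\[
G(x,q):=\tfrac12(x\circ q)^TB(x\circ q)-\sum_ix_i\Lambda(q_i),\qquad W(x):=G(x,p(x)).
\]

\begin{lemma}\label{lem:var}
We have $G(x,q)\le W(x)$, with equality if and only if $q_i=p_i(x)$ whenever $x_i>0$. Consequently $W(x)\ge0$, with equality if and only if $R(x)\le1$.
\end{lemma}
\begin{IEEEproof}
Write $p=p(x)$, $s=x\circ(\one-p)$ and $S=\diag(s)$. By Lemma~\ref{lem:endemic}, the symmetric matrix $S^{1/2}BS^{1/2}$ has spectral radius $R(s)\le1$. Hence $(s\circ\xi)^TB(s\circ\xi)\le\sum_is_i\xi_i^2$ for every $\xi$. Taking $\xi_i=q_i/(1-p_i)$ gives
\[
G(x,q)\le\sum_ix_i\left[\frac{q_i^2}{2(1-p_i)}-\Lambda(q_i)\right].
\]
This is an equality at $q=p$, because $(B(x\circ p))_i=h_i=p_i/(1-p_i)$. The derivative of the $i$th bracket is $q_i\big(\frac1{1-p_i}-\frac1{1-q_i}\big)$, so its unique maximizer is $q_i=p_i$. Since $G(x,q)$ does not depend on $q_i$ when $x_i=0$, the first claim follows. For the second, take $q=0$, and note that $p$ vanishes on the support of $x$ if and only if $h(x)=0$.
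\end{IEEEproof}

We now define the \emph{potential}
\[
P_\tau(x):=W(x)+\Phi(\tau)V(x).
\]

\begin{theorem}\label{thm:potential}
The function $W$ is continuously differentiable on $X$, with $\partial W/\partial x_i=\Phi(h_i(x))$. The PNE at tolerance $\tau$ are exactly the points that satisfy the first-order conditions for minimizing $P_\tau$ over $X$. In particular, every minimizer of $P_\tau$ is a PNE.
\end{theorem}
\begin{IEEEproof}
Let $x,x'\in X$, $\Delta=x'-x$ and $p=p(x)$. We expand $G(x',p)$ using $B(x\circ p)=h(x)$ and \eqref{eq:dual}. Lemma~\ref{lem:var} then gives
\begin{equation}\label{eq:key}
W(x')\ge G(x',p)=W(x)+\sum_i\Phi(h_i(x))\Delta_i+\tfrac12(p\circ\Delta)^TB(p\circ\Delta).
\end{equation}
Exchanging $x$ and $x'$ gives $W(x')\le W(x)+\sum_i\Phi(h_i(x'))\Delta_i+O(\|\Delta\|^2)$. Since $h$ is continuous, the first claim follows. Thus $\partial P_\tau/\partial x_i=\Phi(h_i(x))-\Phi(\tau)$, which has the sign of $h_i(x)-\tau$. The first-order conditions on the box $X$ are therefore \eqref{eq:pne}.
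\end{IEEEproof}

\begin{definition}
A \emph{canonical PNE} is a minimizer of $P_\tau$ over $X$.
\end{definition}

Canonical PNE exist because $X$ is compact. If the PNE is unique, it is canonical.

\begin{remark}
Suppose that the epidemic settles quickly, and that nodes switch to the cheaper action according to
\[
\dot x_i=(m_i-x_i)[c-w(p_i(x))]_+-x_i[w(p_i(x))-c]_+ .
\]
By Theorem~\ref{thm:potential}, $\frac{d}{dt}P_\tau\le0$, with equality only at a PNE. Hence every limit point of a trajectory is a PNE, and the set of canonical PNE is Lyapunov stable.
\end{remark}

We next turn to uniqueness.

\begin{lemma}\label{lem:sameV}
If $x$ and $x'$ are PNE at the same tolerance and $h(x)=h(x')$, then $V(x)=V(x')$.
\end{lemma}
\begin{IEEEproof}
Let $h$ and $p$ be the common values, and let $\Delta=x'-x$. Then $B(p\circ\Delta)=0$ by \eqref{eq:steady}. By \eqref{eq:pne}, $\Delta_i\ne0$ only if $h_i=\tau$. Thus
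\[
0=(x\circ p)^TB(p\circ\Delta)=\sum_ih_ip_i\Delta_i=\tau f(\tau)\sum_i\Delta_i,
\]
which proves the claim.
\end{IEEEproof}

\begin{proposition}\label{prop:unique}
If $K$ is positive semidefinite, then $P_\tau$ is convex, every PNE is canonical, and all PNE at tolerance $\tau$ have the same $h$ and $V$. If $K$ is positive definite, the PNE is unique.
\end{proposition}
\begin{IEEEproof}
The matrix $B$ is positive semidefinite. By \eqref{eq:key}, $W$ lies above its tangent planes, so $P_\tau$ is convex and every PNE minimizes it.

Let $x,x'$ be PNE, with $\Delta=x'-x$ and $p=p(x)$. Then $P_\tau(x')=P_\tau(x)$ and $\nabla P_\tau(x)^T\Delta\ge0$. Hence \eqref{eq:key} is an equality and its quadratic term vanishes. By Lemma~\ref{lem:var}, $p(x')=p$ on the support of $x'$. By semidefiniteness, $B(p\circ\Delta)=0$. Therefore
\[
h(x')=B(x'\circ p)=B(x\circ p)=h(x),
\]
and Lemma~\ref{lem:sameV} gives $V(x')=V(x)$.

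If $K$ is positive definite, the vanishing of the quadratic term gives $\sum_{i\in k}d_ip_i\Delta_i=0$ for each $k$. Now $\Delta_i\neq0$ requires $h_i=\tau$, which holds for at most one population in each community. Thus $\Delta=0$.
\end{IEEEproof}

\section{Comparison of Equilibria under True and Biased Perception}

A mixing matrix $K$ is an \emph{inverse M-matrix} if it is invertible and the off-diagonal entries of $K^{-1}$ are nonpositive. The following is our main result. Primed quantities refer to $x'$.

\begin{theorem}\label{thm:main}
Let $K$ be a mixing matrix. Below, $\tau<\tau'$, and $x$ and $x'$ denote PNE at tolerances $\tau$ and $\tau'$ of the same game with mixing matrix $K$.
\begin{enumerate}
\item If $x$ and $x'$ are canonical, then
\begin{equation}\label{eq:agg}
V(x')\le V(x).
\end{equation}
The inequality is strict if some population is partly, but not fully, vaccinated at $x$ or at $x'$.
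\item If $K$ is positive semidefinite, then \eqref{eq:agg} holds for all $x$ and $x'$. Otherwise, for every $\tau$ there is a game that has two PNE at $\tau$ with different endemic states, and in which \eqref{eq:agg} fails for some $x,x'$ whenever $\tau'$ is close enough to $\tau$.
\item If $K$ is an inverse M-matrix, then all $x$ and $x'$ satisfy
\begin{equation}\label{eq:comp}
x\le x',\qquad v\le v'\le\frac{\tau'}{\tau}\,v .
\end{equation}
Otherwise, for every $\tau<\tau'$ there is a game with a population that is entirely unprotected at some $x$, and whose vaccinated share at some $x'$ is as close to $1$ as desired.
\end{enumerate}
\end{theorem}

When $w(c)<c$, the state $x$ describes true expectation minimizers and $x'$ describes biased players, so biases reduce vaccination. When $w(c)>c$, the roles are exchanged. Since $[1]$ is an inverse M-matrix, part 3 contains \cite[Proposition~4]{HS}. The theorem applies equally to an increase in $c$ with $w$ fixed.

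\subsection{Total vaccination}

\begin{IEEEproof}[Proof of part 1]
Adding $P_\tau(x)\le P_\tau(x')$ and $P_{\tau'}(x')\le P_{\tau'}(x)$ gives
\[
\big(\Phi(\tau')-\Phi(\tau)\big)\big(V(x')-V(x)\big)\le0,
\]
which is \eqref{eq:agg}. If $V(x')=V(x)$, the same two inequalities give $W(x')=W(x)$. Then both states are PNE at both tolerances. This is impossible if either state has $0<x_i<m_i$ for some $i$, since \eqref{eq:pne} would force $h_i=\tau$ and $h_i=\tau'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part 2]
The first claim follows from part 1 and Proposition~\ref{prop:unique}.

Suppose that $K$ is not positive semidefinite, and fix $\tau$. Let $g=K\one>0$, and give community $k$ a single population of degree $1/g_k$. Following Remark~\ref{rem:scale}, we take $B_{kl}=K_{kl}/(g_kg_l)$. Then $Bg=\one$, and $B$ is not positive semidefinite. We will choose $m\ge(2+\tau)g$. For each $\sigma\in[\tau,\tau+1]$, Lemma~\ref{lem:endemic} shows that the state $(1+\sigma)g$ has $h=\sigma\one$. It is therefore a PNE at tolerance $\sigma$.

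We claim that, for suitable $m$, there is a PNE $x$ at tolerance $\tau$ with
\begin{equation}\label{eq:big}
\one^Tx>(1+\tau)\one^Tg .
\end{equation}

\noindent{\bf Case 1: $B_{kk}=0$ for some $k$.} Choose $m_k>(1+\tau)\one^Tg$, and let $x$ be canonical. Let $e_k$ be the $k$th unit vector. The state $m_ke_k$ has $R=0$, and hence $W=0$. Thus
\[
\Phi(\tau)V(x)\le P_\tau(x)\le P_\tau(m_ke_k)=\Phi(\tau)V(m_ke_k).
\]
This gives $\one^Tx\ge m_k$, and \eqref{eq:big} follows.

\noindent{\bf Case 2: $B_{kk}>0$ for all $k$.} The function $Q(y)=\frac12y^TBy-\one^Ty$ is coercive on $\Rb^L_+$. Let $y$ minimize it there. Then $By\ge\one$, with equality on the support of $y$, so $Q(y)=-\frac12\one^Ty$. We also have $Q(g+\xi)=-\frac12\one^Tg+\frac12\xi^TB\xi$. As $g>0$ and $B$ has a negative eigenvalue, $g$ is not a minimizer. Hence $\one^Ty>\one^Tg$.

Set $x=(1+\tau)y$ and choose $m\ge x$. The vector $h=\tau By$ equals $\tau$ on the support of $x$ and solves \eqref{eq:steady}, so $h=h(x)$. Since $h\ge\tau\one$, the state $x$ is a PNE. It satisfies \eqref{eq:big}.

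\smallskip
In both cases, Lemma~\ref{lem:sameV} and \eqref{eq:big} show that the PNE $x$ and $(1+\tau)g$ have different endemic states. For $\tau'$ close to $\tau$, the PNE $x'=(1+\tau')g$ has $\one^Tx'<\one^Tx$, which violates \eqref{eq:agg}.
\end{IEEEproof}

\subsection{Vaccination in each population}

Part 3 rests on the following maximum principle.

\begin{lemma}\label{lem:max}
Let $K$ be an irreducible inverse M-matrix.
\begin{enumerate}
\item At every social state, either $v=0$ or $v>0$.
\item Let $x,\tilde x$ be social states with $v,\tilde v>0$ and $\max_kv_k/\tilde v_k>1$. Call the communities that attain this maximum \emph{extremal}. Then some extremal community has unprotected nodes at $x$. Moreover, every extremal community that has unprotected nodes at $x$ or at $\tilde x$ contains a population with $x_i>\tilde x_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The matrix $C=K^{-1}$ is symmetric and irreducible, and $z=Cv$. If $v_k=0$, then $0\le z_k=\sum_{l\ne k}C_{kl}v_l$ forces $v_l=0$ whenever $C_{kl}\neq0$. Irreducibility gives the first claim.

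For an extremal $k$, we have
\begin{equation}\label{eq:maxp}
\frac{z_k}{v_k}-\frac{\tilde z_k}{\tilde v_k}=\sum_{l\neq k}C_{kl}\left(\frac{v_l}{v_k}-\frac{\tilde v_l}{\tilde v_k}\right)\ge0,
\end{equation}
because both factors in each term are nonpositive. If $z_k=0$, all terms must vanish, so every $l$ with $C_{kl}\ne0$ is extremal. If $z_k=0$ held for every extremal $k$, all communities would be extremal and $z$ would be zero. This contradicts $v>0$. Hence some extremal community has unprotected nodes at $x$.

Finally, \eqref{eq:v} gives
\[
\frac{z_k}{v_k}=\frac1{\delta\md}\sum_{i\in k}\frac{d_i^2x_i}{1+h_i}.
\]
In an extremal community, $h_i>\tilde h_i$ for all $i$. Suppose that it has unprotected nodes at one of the two states, and that $x_i\le\tilde x_i$ for all $i\in k$. Then $\tilde x_i>0$ for some $i\in k$, and so $z_k/v_k<\tilde z_k/\tilde v_k$. This contradicts \eqref{eq:maxp}.
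\end{IEEEproof}

\begin{IEEEproof}[Proof of part 3]
Let $K$ be an inverse M-matrix. The game decouples over the irreducible blocks of $K$, so we may assume that $K$ is irreducible. If $R(m)\le1$, then $x=x'=m$ and $v=v'=0$. Otherwise $v,v'>0$ by Lemma~\ref{lem:max}. We use two consequences of \eqref{eq:pne}:
\begin{align}
x_i>x_i'&\implies h_i\le\tau<\tau'\le h_i',\label{eq:down}\\
x_i'>x_i&\implies h_i\ge\tau\ \text{ and }\ h_i'\le\tau'.\label{eq:up}
\end{align}

If $\max_kv_k/v_k'>1$, Lemma~\ref{lem:max} yields a population with $x_i>x_i'$ and $h_i>h_i'$. This contradicts \eqref{eq:down}, so $v\le v'$.

Let $r=\max_kv_k'/v_k$. If $r>\tau'/\tau$, Lemma~\ref{lem:max} yields a population with $x_i'>x_i$ and $h_i'=rh_i$. This contradicts \eqref{eq:up}, so $r\le\tau'/\tau$.

Now suppose that $x_i>x_i'$ for some $i$. By \eqref{eq:down}, $\tau'\le h_i'\le rh_i\le\tau'$. Hence $r=\tau'/\tau$, $h_i=\tau$, and $k(i)$ is extremal for $v'/v$. By Lemma~\ref{lem:max}, this community contains a population $j$ with $x_j'>x_j$. Since $h_j'=rh_j$, \eqref{eq:up} forces $h_j=\tau=h_i$. Then $d_j=d_i$, so $j=i$, a contradiction. This proves \eqref{eq:comp}.

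For the converse, suppose that $K$ is not an inverse M-matrix, so that $L\ge2$. There are indices $a\ne b$, a vector $\zeta$ and a number $\kappa\in\{0,1\}$ with
\[
\zeta_a>0,\qquad K\zeta=\kappa e_b .
\]
Indeed, if $K$ is singular, we take a null vector with a positive entry $\zeta_a$ and any $b\neq a$. Otherwise we choose $a\ne b$ with $(K^{-1})_{ab}>0$ and take $\zeta=K^{-1}e_b$.

For small $\epsilon>0$, let $u'_a=\epsilon^2$, let $u'_k=1$ for $k\ne a$, and let $u=u'+\epsilon\zeta>0$. The vectors $g=Ku$ and $g'=Ku'$ are positive, and $g'=g-\epsilon\kappa e_b$. Give community $k$ a single population of degree $1/g_k$, so that $B_{kl}=K_{kl}/(g_kg_l)$. Set
\[
x_k=(1+\tau)u_kg_k,\qquad x'_k=\Big(\tau'+\frac{g_k}{g_k'}\Big)u_k'g_k,\qquad m_k=\max\{x_k,x_k'\}.
\]
Then $x_kf(\tau)=\tau u_kg_k$ and $x_k'f(\tau'g_k'/g_k)=\tau'u_k'g_k$. Substituting in \eqref{eq:steady} and using Lemma~\ref{lem:endemic}, we obtain
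\[
h_k(x)=\tau,\qquad h_k(x')=\tau'g_k'/g_k .
\]
Thus $x$ is a PNE at $\tau$. At $x'$, we have $h_k=\tau'$ for $k\neq b$, and $h_b\le\tau'$. For small $\epsilon$,
\[
\frac{x_b'}{x_b}\ge\frac{1+\tau'}{(1+\tau)(1+\epsilon\zeta_b)}>1,
\]
so $x_b'=m_b$. Hence $x'$ is a PNE at $\tau'$. Finally,
\[
\frac{x_a'}{x_a}=\frac{(1+\tau')\epsilon}{(1+\tau)(\epsilon+\zeta_a)}\to0\qquad\text{as }\epsilon\to0 .
\]
Therefore $x_a=m_a$ for small $\epsilon$, while $x_a'/m_a\to0$.
\end{IEEEproof}

\subsection{Ratio of thresholds for general degree distributions}

Let $d^{\mathrm t}_k$ and $d^w_k$ be the thresholds of community $k$ under true and biased perception. Suppose that $K$ is an inverse M-matrix, $w(c)\le c$, and the thresholds are finite. Then \eqref{eq:comp} gives the explicit bounds
\[
1\le\frac{d^w_k}{d^{\mathrm t}_k}\le\frac{w^{-1}(c)}{c}\cdot\frac{1-c}{1-w^{-1}(c)} .
\]
(If $w(c)=c$, the two games coincide, and the PNE is unique because a symmetric inverse M-matrix is positive definite.) We now show that the right-hand side gives the exact asymptotics as $c\to1$, for any irreducible $K$.

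Let $\mu$ be a probability distribution on pairs (community, positive integer degree). We assume that it has finite mean degree and charges every community. For fixed $K$ and $\delta$, let $\Gamma_D$ be the game obtained by conditioning $\mu$ on degrees at most $D$. Let $R_D$ be the value of $R(m)$ in $\Gamma_D$.

\begin{proposition}\label{prop:ratio}
Let $K$ be irreducible, and suppose that $\lim_{D\to\infty}R_D\in(1,\infty]$. There is a vector $\bar v>0$, depending only on $K$, $\mu$ and $\delta$, with the following property. As $D\to\infty$ and $c\to1$, at any relative rate and for any choice of PNE of $\Gamma_D$,
\[
d_k^w\sim\frac{\delta}{\bar v_k\,(1-w^{-1}(c))},\qquad\frac{d^w_k}{d^{\mathrm t}_k}\sim\frac{1-c}{1-w^{-1}(c)} .
\]
\end{proposition}

The proof is in Appendix~\ref{app:ratio}. In \cite{HS}, the threshold is the largest degree with unprotected nodes. For their power-law networks, this differs from $\min\{D,d^*_1\}$ by at most $1$. When $D$ exceeds the thresholds, Proposition~\ref{prop:ratio} thus turns the $\Theta$-estimate of \cite[Proposition~6]{HS} into an asymptotic equality with constant $1$. It needs neither a power law with exponent $3$ nor an uncorrelated network.

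\section{Social Optimum and Inefficiency}

Let $I(x):=\sum_ix_ip_i(x)$ be the infected fraction. Following \cite{HS}, the social cost is $\Psi(x):=I(x)+cV(x)$, and we denote its minimum by $\Psi^*$. Let
\[
V^*:=\min\{V(x):x\in X,\ R(x)\le1\}
\]
be the smallest vaccinated fraction that gives herd immunity. Let $\bar d:=\delta\,m^TBm$ be the mean number of neighbors, which equals $\md$ when $K=[1]$.

\begin{proposition}\label{prop:opt}
The following hold for every $K$, $w$ and $c\in(0,1)$.
\begin{enumerate}
\item The social optima are exactly the states with $R(x)\le1$ and $V(x)=V^*$. In particular, $\Psi^*=cV^*$.
\item Every canonical PNE has $V(x)\le V^*$, strictly if $R(m)>1$. As $\tau\to0$, every limit point of canonical PNE is a social optimum.
\item Every canonical PNE satisfies
\[
(1-c)I(x)\le\Psi(x)-\Psi^*\le I(x)\le\min\Big\{w^{-1}(c),\ \frac{\bar d}{\delta+\bar d}\Big\}.
\]
\end{enumerate}
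\end{proposition}
\begin{IEEEproof}
We use the observation of \cite{DDZ1} that vaccinating according to the endemic state gives herd immunity. For any $x$, the state $s=x\circ(\one-p(x))$ has $R(s)\le1$ by Lemma~\ref{lem:endemic}. Also $V(s)=V(x)+I(x)$. Hence $V(x)\ge V^*-I(x)$, and
\[
\Psi(x)\ge cV^*+(1-c)I(x).
\]
Since $I(x)=0$ exactly when $R(x)\le1$, this proves the first claim and the lower bound in the third.

A social optimum has $W=0$ by Lemma~\ref{lem:var}. Comparing it with a canonical PNE $x$ gives
\[
0\le W(x)\le\Phi(\tau)\big(V^*-V(x)\big).
\]
Thus $V(x)\le V^*$. If $R(m)>1$, then $h(x)\ne0$, so $W(x)>0$ and the inequality is strict. As $\tau\to0$ we have $W(x)\to0$. Every limit point therefore has $R\le1$ and $V\le V^*$, and is a social optimum.

Finally, $\Psi(x)-\Psi^*=I(x)-c(V^*-V(x))\le I(x)$. At a PNE, $p_i\le w^{-1}(c)$ whenever $x_i>0$, so $I(x)\le w^{-1}(c)$. Since $h\le Bm$, Jensen's inequality gives $I(x)\le\sum_im_if((Bm)_i)\le f(\bar d/\delta)$.
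\end{IEEEproof}

For uncorrelated networks, \cite{HS} shows that the planner vaccinates at least as much as the players when $c\ge w(c)$. It also bounds $\Psi(x)-\Psi^*$ by $\md/\delta$ for true expectation minimizers. Proposition~\ref{prop:opt} removes both restrictions on $w$, and its bound is strictly smaller.

\section{Illustrations}

We first locate some standard networks in the classification of Theorem~\ref{thm:main}. We then show that its restrictions are needed. All computations are exact, and masses are unnormalized as in Remark~\ref{rem:scale}.

\begin{example}[Assortative mixing]
Let $K=\diag(\gamma)+\beta\one\one^T$ with $\gamma>0$ and $\beta\ge0$. The off-diagonal entries of $K^{-1}$ are $-\beta/\big(\gamma_k\gamma_l(1+\beta\sum_j\gamma_j^{-1})\big)\le0$, so \eqref{eq:comp} holds. This covers the degree correlations $\Pr(d'\mid d)=r\,\mathbb{I}\{d=d'\}+(1-r)d'm_{d'}/\md$ for every $r\in(0,1]$.

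For two communities, positive definiteness and the inverse M-matrix property both mean $K_{11}K_{22}>K_{12}^2$. They differ for three. The matrix
\[
K=\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}
\]
is positive definite and has $(K^{-1})_{13}=1/4$. Here the PNE is unique and total vaccination is monotone, but a single population can move in the opposite direction.
\end{example}

\begin{example}[The least vaccinated PNE]\label{ex:bip}
Let $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $m=(4,6)$. When $x_1x_2>1$, we have $h_1=(x_1x_2-1)/(1+x_1)$, and symmetrically for $h_2$. At $\tau=3$, the state $(4,4)$ is a PNE with $V=2$.

At $\tau'=16/5$, every PNE has $h_2=x_1p_1\le4f(\tau')<\tau'$, and hence $x_2=6$. The value $x_1=4$ would give $h_1=23/5>\tau'$. So $h_1=\tau'$, and the unique PNE is $(3/2,6)$, with $V=5/2$. Thus the smallest equilibrium value of $V$ increases with the tolerance. These tolerances correspond to $c=3/4$ and a Prelec function with $\alpha\approx0.96$.
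\end{example}

\begin{example}[The most vaccinated PNE]\label{ex:three}
Let
\[
B=\begin{pmatrix}2&4&1\\4&0&0\\1&0&1\end{pmatrix},\qquad m=(2,N,2),\qquad N>4 .
\]
At $\tau'=9/2$, the state $(11/6,0,2)$ has $h=(9/2,6,3)$. It is a PNE with $V>N$.

At $\tau=1$, every PNE has $x_2=N$, and hence $V\le4$. To see this, write $y=x\circ p$ and suppose that $x_2<N$. Then $4y_1=h_2\ge1$, so $x_1>0$ and $h_1\le1$. It follows that $h_3=y_1+y_3<h_1\le1$, so $x_3=2$. But then $y_3=2h_3/(1+h_3)\ge h_3$, which contradicts $y_1>0$.

Thus the largest equilibrium value of $V$ can also increase with the tolerance. These tolerances correspond to $c=1/2$ and $\alpha\approx0.23$.
\end{example}

\begin{example}[Directed networks]
Let $B_{11}=1$, $B_{21}=3$ and $B_{32}=8$, with all other entries zero, and let $m=(2,1,2)$. We again use the greatest solution of \eqref{eq:steady}. At any tolerance above $1$, a PNE has $x_1=2$, $h_1=1$ and $h_2=3$. At $\tau=2$, the unique PNE is therefore $(2,0,2)$, with $V=1$. At $\tau'=4$, population $2$ is unprotected and $h_3=6$. The unique PNE is then $(2,1,0)$, with $V=2$. Hence part 1 of Theorem~\ref{thm:main} requires symmetry.
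\end{example}

\section{Conclusion}

We determined how the comparison between true and biased vaccination decisions extends beyond uncorrelated networks. It holds in aggregate at the canonical equilibria of every undirected network. It holds in aggregate at all equilibria exactly for positive semidefinite mixing matrices, and in every population exactly for inverse M-matrices. Examples~\ref{ex:bip} and~\ref{ex:three} show that neither extreme equilibrium can replace the canonical one. The potential also connects the equilibria to the social optimum, which they approach as the tolerance tends to zero.

All results concern the mean-field model with a common cost and weighting function. We proved that the infection probabilities increase with the tolerance when $K$ is an inverse M-matrix, but we have not characterized all mixing matrices with this property.

\begin{thebibliography}{99}
\bibitem{review} R.~Pastor-Satorras, C.~Castellano, P.~Van Mieghem, and A.~Vespignani, ``Epidemic processes in complex networks,'' \emph{Rev. Mod. Phys.}, vol.~87, 2015.
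\bibitem{KT} D.~Kahneman and A.~Tversky, ``Prospect theory: An analysis of decision under risk,'' \emph{Econometrica}, vol.~47, 1979.
\bibitem{prelec} D.~Prelec, ``The probability weighting function,'' \emph{Econometrica}, vol.~66, 1998.
\bibitem{HS} A.~R. Hota and S.~Sundaram, ``Game-theoretic vaccination against networked SIS epidemics and impacts of human decision-making,'' arXiv:1703.08750.
\bibitem{SH} A.~Satapathi and A.~R. Hota, ``Game-theoretic protection adoption against networked SIS epidemics,'' arXiv:2407.03126.
\bibitem{traj} S.~Trajanovski, Y.~Hayel, E.~Altman, H.~Wang, and P.~Van Mieghem, ``Decentralized protection strategies against SIS epidemics in networks,'' arXiv:1409.1730.
\bibitem{GR} A.~Galeotti and B.~W. Rogers, ``Strategic immunization and group structure,'' \emph{Amer. Econ. J.: Microeconomics}, vol.~5, no.~2, pp.~1--32, 2013.
\bibitem{La} R.~J. La, ``Effects of degree correlations in interdependent security: Good or bad?'' arXiv:1704.00571.
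\bibitem{BKD} Y.~Bramoull\'e, R.~Kranton, and M.~D'Amours, ``Strategic interaction and networks,'' \emph{Amer. Econ. Rev.}, vol.~104, no.~3, pp.~898--930, 2014.
\bibitem{sandholm} W.~H. Sandholm, \emph{Population Games and Evolutionary Dynamics}. MIT Press, 2010.
\bibitem{BO} H.~Brezis and L.~Oswald, ``Remarks on sublinear elliptic equations,'' \emph{Nonlinear Anal.}, vol.~10, 1986.
\bibitem{DDZ1} J.-F. Delmas, D.~Dronnier, and P.-A. Zitt, ``Vaccinating according to the maximal endemic equilibrium achieves herd immunity,'' arXiv:2211.15463.
\bibitem{DDZ2} J.-F. Delmas, D.~Dronnier, and P.-A. Zitt, ``Effective reproduction number: Convexity, invariance and cordons sanitaires,'' arXiv:2110.12693.
\bibitem{DMS} C.~Dellacherie, S.~Mart\'inez, and J.~San Mart\'in, \emph{Inverse M-Matrices and Ultrametric Matrices}. Springer, 2014.
\bibitem{KN} B.~Karrer and M.~E.~J. Newman, ``Stochastic blockmodels and community structure in networks,'' \emph{Phys. Rev. E}, vol.~83, 016107, 2011.
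\bibitem{BP} M.~Bogu\~n\'a and R.~Pastor-Satorras, ``Epidemic spreading in correlated complex networks,'' \emph{Phys. Rev. E}, vol.~66, 047104, 2002.
\bibitem{LY} A.~Lajmanovich and J.~A. Yorke, ``A deterministic model for gonorrhea in a nonhomogeneous population,'' \emph{Math. Biosci.}, vol.~28, pp.~221--236, 1976.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:endemic}}\label{app:endemic}

We use the following theorem of Lajmanovich and Yorke \cite{LY}. Let $A$ be nonnegative and irreducible, and consider the system $\dot p=-p+\diag(\one-p)Ap$ on the unit cube. If $\rho(A)\le1$, then $0$ is its only equilibrium. If $\rho(A)>1$, there is exactly one other equilibrium. It is positive and attracts every nonzero initial condition.

In \eqref{eq:steady}, the coordinates of $h$ outside the support of $x$ are determined by those inside. On the support, the symmetric matrix $B$ splits into connected blocks, and \eqref{eq:steady} decouples. On each block, the restriction $A$ of $B\diag(x)$ is either irreducible or the $1\times1$ zero matrix.

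If $\rho(A)\le1$, the only solution on the block is zero. If $\rho(A)>1$, there is exactly one more. It is positive and satisfies $h=A\diag(\one-f(h))h$, so $\rho(A\diag(\one-f(h)))=1$ by the Perron--Frobenius theorem. The greatest solution is obtained by choosing the positive solution on every block with $\rho(A)>1$.

Now $R(x\circ(\one-f(h)))$ is the maximum of $\rho(A\diag(\one-f(h)))$ over the blocks. It is at most $1$ exactly when no block with $\rho(A)>1$ carries the zero solution. This proves the characterization of $h(x)$ and the last two claims of the lemma.

The map $h\mapsto B(x\circ f(h))$ is nondecreasing in $h$ and in $x$, and is bounded by $Bx$. Its iterates from $Bx$ decrease to $h(x)$, so $h(x)$ is nondecreasing in $x$.

Finally, let $x^{(j)}\to x$. The sequence $h(x^{(j)})$ is bounded. Every limit point $h$ solves \eqref{eq:steady}, and satisfies $R(x\circ(\one-f(h)))\le1$ by continuity of the spectral radius. Hence $h=h(x)$, which proves continuity. \hfill\IEEEQED

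\section{Proof of Proposition~\ref{prop:ratio}}\label{app:ratio}

Let
\[
M_D=\sum_l\sum_{d\le D}d\mu_{l,d},\qquad M=\lim_{D\to\infty}M_D<\infty,\qquad s^D_l=\sum_{d\le D}d^2\mu_{l,d}.
\]
Then $R_D=\rho(K\diag(s^D))/(\delta M_D)$. By hypothesis, we can fix $D_0$ with $s^{D_0}>0$ and $\rho(K\diag(s^{D_0}))>\delta M$. Define
\[
F_k(v):=\sum_lK_{kl}\sum_d\frac{d\mu_{l,d}}{M}\,f\Big(\frac{dv_l}{\delta}\Big),
\]
and let $F^0$ be the same map with the inner sum restricted to $d\le D_0$.

For $D\ge D_0$, consider the state $x^0$ of $\Gamma_D$ in which a share $M_D/M$ of each population of degree at most $D_0$ is unprotected, and all other nodes are vaccinated. Its vector $v^0$ is the greatest fixed point of $F^0$, and so does not depend on $D$. It is nonzero because $R(x^0)>1$. It is then positive, because $K$ is irreducible and $s^{D_0}>0$.

Take any sequence with $D\to\infty$ and $c\to1$, so that $\tau\to\infty$, and any corresponding PNE $x$. By \eqref{eq:v}, $v_k\le\bar K:=\max_{k,l}K_{kl}$. Hence all nodes of degree less than $\delta\tau/\bar K$ are unprotected. Eventually $x\ge x^0$, and so $v\ge v^0$ by Lemma~\ref{lem:endemic}.

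Let $\eta_{l,d}$ be the unprotected share of the population of degree $d$ in community $l$. Then
\[
v_k=\sum_lK_{kl}\sum_{d\le D}\eta_{l,d}\,\frac{d\mu_{l,d}}{M_D}\,f\Big(\frac{dv_l}{\delta}\Big),
\]
and $\eta_{l,d}\to1$ for each fixed population. By dominated convergence, every limit point of the bounded sequence $v$ is a positive fixed point of $F$.

There is at most one such fixed point. Suppose that $u$ and $\tilde u$ are positive fixed points with $r=\max_ku_k/\tilde u_k>1$. Since $f(rh)<rf(h)$ for $h>0$, every $k$ satisfies
\[
u_k=F_k(u)\le F_k(r\tilde u)<rF_k(\tilde u)=r\tilde u_k,
\]
which contradicts the definition of $r$. Exchanging $u$ and $\tilde u$ gives $u=\tilde u$.

Thus $v\to\bar v$, the unique positive fixed point of $F$. Since $\tau\sim1/(1-w^{-1}(c))$, the first asymptotic formula follows from $d_k^w=\delta\tau/v_k$. Applying it also with $w(p)=p$ gives the second. \hfill\IEEEQED

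\end{document}
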